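\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\head}[1]{\medskip\noindent{#1}}

\begin{document}
\title{Second-order Supersymmetry for periodic non-Hermitian Hamiltonians:
entire potentials with a prescribed band spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which band spectra are carried by entire periodic potentials. We prove
that a complex potential with an absolutely convergent Fourier series has the
same Hill discriminant as some entire potential if and only if its gaps decay
faster than every exponential. In that case the entire potentials are dense in
its isospectral set. For gaps with a finite exponential rate we find the exact
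maximal width of a strip of holomorphy in the isospectral set. As a consequence
we disprove a conjecture of Papanicolaou, according to which every entire
periodic potential with spectrum $[0,\infty)$ has a one-sided Fourier series.
Every periodic finite-band spectrum also turns out to be the spectrum of an
entire potential. The tool is a second-order SUSY (Darboux) transformation which
acts on one level at a time and whose transformation functions may form a Jordan
cell. The construction preserves PT-symmetry. Complete proofs are collected in
the Appendix.
\end{abstract}

\section{Introduction}

Complex periodic potentials escape the rigidity which governs real ones. By
Borg's theorem \cite{borg}, a real periodic potential with spectrum $[0,\infty)$
is zero. Gasymov \cite{gas} found that the same spectrum belongs to every
one-sided series
\be
q(x)=\sum_{j\ge1}q_je^{2ijx}\qquad{\rm or}\qquad
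q(x)=\sum_{j\ge1}q_{-j}e^{-2ijx}\label{gasymov}
\ee
with summable coefficients (see also \cite{gu,shin}). Two-sided potentials with
this spectrum can be made from the free Hamiltonian by finitely many Darboux
transformations, but they have poles in the complex plane. Papanicolaou
\cite{pap} conjectured that this is unavoidable: {\it an entire periodic
potential with spectrum $[0,\infty)$ must be a Gasymov potential}
(\ref{gasymov}). We know of no earlier proof or counterexample.

The conjecture belongs to a wider question: which spectra do entire potentials
have? For real potentials the decay of the gaps measures smoothness \cite{mo},
and exponential decay is equivalent to analyticity \cite{tru}. Estimates in
weighted spaces were developed in \cite{km,dm,pos}. For complex potentials one
has a parametrization of the discriminants \cite{st}, and regularity is
characterized by the gaps together with the Dirichlet eigenvalues \cite{tk,dm};
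see \cite{anah} for recent work on explicit potentials. The gaps of an entire
potential decay faster than every exponential \cite{dme,pos}. The converse fails
within real potentials, because a non-constant real finite-gap potential has
poles. Passing to another real potential with the same spectrum does not help.

We show that passing to a complex one always helps, and that there is no
obstruction other than the decay of the gaps. Let $\gamma_n$ be the gap lengths
of a potential of period $\pi$ with an absolutely convergent Fourier series, and
let $h=\liminf n^{-1}\ln(1/\gamma_n)$. Then an isospectral potential holomorphic
in the strip $-a<\im x<b$ exists if and only if $a+b\le h$, and it can be taken
arbitrarily close to the given one. For $h=\infty$ this includes the whole
plane. In particular the conjecture above is false.

The main idea comes from the work of Andrianov, Cannata and Sokolov \cite{acs}
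on non-diagonalizable Hamiltonians. There an intertwining operator is prescribed
by its kernel, on which the Hamiltonian acts by a constant matrix $S$. By
admitting Jordan cells in $S$ one redesigns a chosen level without leaving a
given class of potentials. We carry this over to periodic potentials, where it
lets us treat open and closed gaps by one formula with uniform estimates. Three
other ingredients are borrowed. Isospectral deformations by Darboux
transformations are classical \cite{fit,gst,dg}. The reduction to two resonant
harmonics follows \cite{km,dm,pos}. Infinitely many elementary steps are
organized by Ekeland's variational principle \cite{eke}.

In Sec.~2 we define the classes of potentials and the spectral data. Sec.~3
recalls second-order SUSY in a form adapted to periodicity. In Sec.~4 we
construct transformation functions attached to one high level and find their
effect on the potential. Sec.~5 contains the main result, the Continuation
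Theorem. In Sec.~6 it is applied to the half-line spectrum, to the Lam\'e
spectrum and to prescribed gaps. The Conclusions list what remains open. The
Lemmas and Theorems are proved in the Appendix.

\section{Complex periodic potentials, their discriminants and gaps}

All potentials have period $\pi$; the value of the period is a matter of
scaling. We write
$$H_q=-\partial^2+q(x),\qquad e_j(x)=e^{2ijx},\qquad q=\sum_{j\in\mathbb Z}q_je_j .$$
The potential is PT-symmetric, $q^*(-x)=q(x)$, exactly when all $q_j$ are real.

\head{\bf Definition 1.} For $0\le a,b<\infty$ put $\omega_j=e^{2aj}$ for
$j\ge0$ and $\omega_j=e^{2b|j|}$ for $j\le0$. The class $\A_{a,b}$ consists of
the functions with
$$\|f\|\equiv\|f\|_{a,b}=\sum_j\omega_j|f_j|<\infty .$$
We write $\A=\A_{0,0}$.

\medskip
Since $\omega_j\ge1$ and $\omega_{j+k}\le\omega_j\omega_k$, the class $\A_{a,b}$
is a Banach algebra. Its elements are holomorphic in $-a<\im x<b$. Conversely,
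if $a,b>0$, a periodic function holomorphic in this strip belongs to
$\A_{a',b'}$ for all $a'<a$, $b'<b$.

Let $\Delta(\lambda;q)$ be the Hill discriminant, {\it i.e.} the trace of the
shift by $\pi$ on the solutions of $H_qy=\lambda y$. We use the following
standard facts \cite{rb,dm}.

1) The spectrum of $H_q$ in $L^2(\mathbb R)$ is
$\{\lambda:\Delta(\lambda;q)\in[-2,2]\}$.

2) $\Delta$ is entire in $\lambda$, continuous in $q$ for the uniform norm, and
unchanged by the reflection $q(x)\to q(-x)$.

3) For large $n$ the function $\Delta^2-4$ has exactly two zeros
$\lambda_n^\pm$, counted with multiplicity, in the disc $|\lambda-n^2|<n$. They
satisfy $\Delta(\lambda_n^\pm)=2(-1)^n$, and $\lambda_n^\pm-n^2$ is bounded.

\head{\bf Definition 2.} For $q\in\A$ the isospectral set, the gap lengths and
their rate of decay are
$$\Iso(q)=\{p\in\A:\ \Delta(\cdot\,;p)=\Delta(\cdot\,;q)\},\qquad
\gamma_n=|\lambda_n^+-\lambda_n^-|,$$
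$$h(q)=\liminf_{n\to\infty}\frac1n\ln\frac1{\gamma_n}\in[0,\infty],$$
where $\ln(1/0)=\infty$.

\medskip
The set $\Iso(q)$ is closed, and all its members have the same spectrum, the
same $\gamma_n$ and the same $h$. A closed gap, $\gamma_n=0$, may carry either
two eigenfunctions of the (anti)periodic problem or a Jordan cell. The
discriminant does not distinguish these cases. This freedom is absent for real
potentials.

\section{Second-order SUSY for periodic potentials}

Following \cite{acs}, we describe a transformation by a row
$\Psi=(\psi_1,\psi_2)$ of transformation functions and by the matrix $S$ of the
Hamiltonian on their span. To keep the partner potential periodic we ask that
this span be invariant under the shift as well.

\head{\underline{{\bf Lemma 1}: on periodic SUSY partners.}}
{\it Let: 1) $q$ be continuous and periodic; 2) a row $\Psi$ of class $C^2$ and
constant $2\times2$ matrices $S$, $M$ satisfy
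\be
-\Psi''+q\Psi=\Psi S,\qquad \Psi(x+\pi)=\Psi(x)M,\qquad MS=SM;\label{row}
\ee
3) the Wronskian $W=\psi_1\psi_2'-\psi_1'\psi_2$ have no real zeros. Then
\be
p=q-2(W'/W)'\label{crum}
\ee
is continuous and periodic, and $\Delta(\cdot\,;p)=\Delta(\cdot\,;q)$.}

\head{\underline{Remark 1.}} This is the Darboux--Crum formula, and we include
its short proof only because $q$ is not assumed to be differentiable. If $S$ has
distinct eigenvalues, the span of $\Psi$ is generated by two Floquet solutions.
If $S$ is a Jordan cell, it is generated by a solution and an associated
function. We never diagonalize $S$, so no estimate degenerates when its
eigenvalues coalesce.

\section{Transformation functions attached to one level}

In this section $a,b\ge0$ and $R\ge1$ are fixed, and $\|q\|\le R$. The constants
$C$ and those implied by $O(\cdot)$ depend only on $R$. The words ``$n$ is
large'' mean that $n$ exceeds a bound depending only on $R$ and on the
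discriminant of $q$.

For a given $n$ consider rows
$$\Phi=(e^{inx}f_1,\ e^{-inx}f_2)=\sum_{m\in n+2\mathbb Z}\Phi_me^{imx},\qquad
\|\Phi\|=\|f_1\|+\|f_2\|,$$
with $f_1,f_2\in\A_{a,b}$ and constant rows $\Phi_m$. For constant matrices put
$$|X|=|X_{11}|+|X_{22}|+\omega_n|X_{12}|+\omega_{-n}|X_{21}| .$$
The norm of a row is the sum of the norms of its harmonics. With
$\Phi^0=(e^{inx},e^{-inx})$ one has
$$\|q\Phi\|\le\|q\|\,\|\Phi\|,\quad \|\Phi X\|\le\|\Phi\|\,|X|,\quad
|XY|\le|X|\,|Y|,\quad \|\Phi^0X\|=|X| .$$

We look for transformation functions in the form $\Psi=\Phi e^{iKx}$, with
$S=n^2+E$ and matrices $K$, $E$. Scalars stand for multiples of the unit matrix.
Let $P$ be the projection on the resonant harmonics $m=\pm n$. Let $G$
annihilate these two harmonics and multiply every other $\Phi_m$ from the right
by $D_m^{-1}$, where
$$D_m=(m+K)^2-n^2-E .$$
We define a row $\Phi$ and a matrix $B=B(K,E)$ by
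\be
\Phi=\Phi^0-G(q\Phi),\qquad P(q\Phi)=\Phi^0B.\label{ls}
\ee

\head{\underline{{\bf Lemma 2}: on reduction to the resonant harmonics.}}
{\it Let $n$ be large, $|K|\le1/4$ and $|E|\le n/2$. Then:

1) Eq.~(\ref{ls}) has a unique solution $\Phi$, it is of class $C^2$, and
$$\|\Phi-\Phi^0\|\le\frac{4R}n,\qquad\|(\Phi-\Phi^0)'\|\le4R,\qquad
\left|B-\begin{pmatrix}q_0&q_n\\ q_{-n}&q_0\end{pmatrix}\right|\le\frac{4R^2}n;$$

2) on the smaller set $|K|\le1/8$, $|E|\le n/4$,
\be
|B(K,E)-B(\tilde K,\tilde E)|\le\frac Cn\big(|K-\tilde K|+|E-\tilde E|\big);
\label{lip}
\ee

3) if $KE=EK$ and
\be
2n\sigma_3K+K^2-E+B(K,E)=0,\qquad\sigma_3={\rm diag}(1,-1),\label{res}
\ee
then $\Psi=\Phi e^{iKx}$ satisfies (\ref{row}) with $S=n^2+E$ and
$M=(-1)^ne^{i\pi K}$;

4) for a scalar $\mu$ with $|\mu|\le n/8$,
$$B(0,\mu)=\begin{pmatrix}\alpha(\mu)&\beta^+(\mu)\\ \beta^-(\mu)&\alpha(\mu)
\end{pmatrix},$$
and the equation $\alpha(\mu)=\mu$ has exactly one root $\mu_n$ with
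$|\mu_n-q_0|\le1$. This root is holomorphic in $q$ for $\|q\|<R$, and it is real
if $q$ is PT-symmetric.}

\head{\bf Definition 3.} The amplitudes of the $n$-th level are
$$z_n(q)=\omega_n\beta^+(\mu_n),\qquad w_n(q)=\omega_{-n}\beta^-(\mu_n).$$

\medskip
Up to the weights these are the adapted Fourier coefficients of \cite{pos}. They
are bounded by $C$. The next Lemma is a version of the estimates in
\cite{km,dm,pos} suited to our norms.

\head{\underline{{\bf Lemma 3}: on amplitudes and gaps.}}
{\it Let $N$ be large. Then:

1) the differences $r_n(q)=w_n(q)-\omega_{-n}q_{-n}$ satisfy
$$\sum_{n>N}|r_n(q)|\le\frac{2R^2}N,\qquad
\sum_{n>N}|r_n(q)-r_n(\tilde q)|\le\frac{2R^2}N\|q-\tilde q\|,$$
the second inequality being valid for $\|q\|,\|\tilde q\|\le R-1$;

2) $\gamma_n\le Ce^{-(a+b)n}$ for $n>N$;

3) if $n>N$, $w_n\ne0$ and $1/60\le|z_n/w_n|\le60$, then
$|z_nw_n|\le e^{2(a+b)n}\gamma_n^2$.}

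\medskip
We now come to the elementary step. Informally, a SUSY transformation at the
$n$-th level slides the point $(z_n,w_n)$ along the curve $zw={\rm const}$ and
changes little else. Where this curve is nearly parallel to a coordinate axis,
one Fourier coefficient can be changed almost alone. The precise statement is as
follows.

\head{\underline{{\bf Lemma 4}: on changing one harmonic.}}
{\it Let: 1) $n$ be large; 2) a complex number $t$ with $0<|t|\le1$ satisfy
\be
|z_n+t|\ge\frac{|z_n|+|t|}{10},\qquad|z_n+t|\ge20|w_n|.\label{adm}
\ee
Then there is $p\in\Iso(q)\cap\A_{a,b}$ such that
\be
\|p-q-t\,e_n/\omega_n\|\le|t|/8.\label{move}
\ee
The same holds with $z_n$ and $w_n$ interchanged and $e_n/\omega_n$ replaced by
$e_{-n}/\omega_{-n}$. If $q$ is PT-symmetric and $t$ is real, $p$ can be taken
PT-symmetric.}

\head{\underline{Remark 2.}} The error in (\ref{move}) is proportional to $|t|$,
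however small $t$ is, and the discriminant is preserved exactly. The case
$z_n=w_n=0$ is allowed. It is illustrated in Subsec.~6.1.

\section{Isospectral continuation into the complex plane}

Singularities of $q$ below the real axis are reflected in the coefficients $q_n$
with $n\to+\infty$. We remove this tail by the steps of Lemma 4. Each step
disturbs all other coefficients, but by less than it gains. It may also happen
that a large $w_n$ forbids the step, and then $w_n$ has to be reduced first. We
therefore nearly minimize the sum of all $\omega_n|q_n|+|w_n|$ with large $n$.
Both steps are blocked only when $z_n$ and $w_n$ are comparable, and then Lemma
3 bounds them by the gap.

\head{{\bf Theorem 1}: \underline{on removal of one Fourier tail.}}
{\it Let $q\in\A_{a,b}$ and $\varepsilon>0$. Then there are
$p\in\Iso(q)\cap\A_{a,b}$ and $N$ such that $\|p-q\|_{a,b}<\varepsilon$ and
\be
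|p_n|\le600\,\gamma_n\,e^{(b-a)n},\qquad n>N.\label{tail}
\ee
If $q$ is PT-symmetric, $p$ can be taken PT-symmetric.}

\head{\underline{Remark 3.}} If only finitely many gaps are open, the Fourier
series of $p$ terminates on the positive side.

\medskip
Theorem 1 lowers the lower edge of the strip of holomorphy and keeps the upper
edge. Its mirror image raises the upper edge and keeps the lower one. Applying
them alternately, in the manner of Runge approximation, we obtain the main
result.

\head{{\bf Continuation Theorem 2}: \underline{on holomorphy within an
isospectral set.}}
{\it Let $q\in\A$ and $0<a_*,b_*\le\infty$. The following statements are
equivalent:

1) $a_*+b_*\le h(q)$;

2) $\Iso(q)$ contains a potential holomorphic in the strip $-a_*<\im x<b_*$;

3) such potentials are dense in $\Iso(q)$ for the norm of $\A$.

\noindent If these statements hold and $q$ is PT-symmetric, then $q$ is a limit
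of PT-symmetric potentials with the property in 2).}

\head{\bf Corollary 1.} {\it A potential $q\in\A$ has the same discriminant as
an entire periodic potential if and only if $\gamma_n^{1/n}\to0$. In that case
$q$ is a uniform limit on $\mathbb R$ of entire periodic potentials with this
discriminant.}

\head{\underline{Remark 4.}} For $0<h<\infty$ the Theorem says that the largest
width of a strip of holomorphy around the real axis, taken over $\Iso(q)$, is
exactly $h$. It is attained for every position of the strip. The potential $q$
itself need not be analytic.

\section{Examples of Hamiltonians made by SUSY transformations}

\subsection{One Jordan cell}

Take $q=0$, $0<|k|<2n$, and
$$K=\begin{pmatrix}0&k\\0&0\end{pmatrix},\qquad S=n^2+2nK,\qquad
\Psi=\big(e^{inx},\ e^{-inx}+ikx\,e^{inx}\big).$$
Here $S$ is a Jordan cell, and $\psi_2$ is an associated function of $\psi_1$.
It grows linearly, yet the Wronskian $W=-2in+ike^{2inx}$ is periodic. Lemma 1
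gives a potential
$$p=-4nk\,e^{2inx}+O(k^2),\qquad k\to0,$$
with the free discriminant $2\cos\pi\sqrt\lambda$. This is the model for Lemma
4. The partner has a row of poles below the real axis. Theorem 1 combines
infinitely many such steps so that poles are removed rather than created.

\subsection{Two-sided entire potentials with spectrum $[0,\infty)$}

Start again from $q=0$. For a small real $\tau\ne0$ take
$$\Psi=\big(e^{-ix}+3\tau e^{ix},\ e^{2ix}-3\tau e^{-2ix}\big),\quad
S={\rm diag}(1,4),\quad M={\rm diag}(-1,1).$$
Then
$$W=3ie^{ix}\big(1+\tau e^{2ix}+\tau e^{-4ix}+9\tau^2e^{-2ix}\big)$$
has no real zeros. By Lemma 1 the PT-symmetric potential
$$q^\tau=-2(W'/W)'=8\tau e^{2ix}+32\tau e^{-4ix}+O(\tau^2)$$
has the discriminant $2\cos\pi\sqrt\lambda$. The remainder is measured in $\A$.
All gaps are closed, so $h(q^\tau)=\infty$. Fix $\tau$ so small that the
coefficients $q^\tau_1$ and $q^\tau_{-2}$ are non-zero. Every potential close
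enough to $q^\tau$ shares this property, and Theorem 2 yields the following.

\head{\bf Corollary 2.} {\it There is an entire, periodic, PT-symmetric
potential $p$ such that the spectrum of $H_p$ is $[0,\infty)$ and
$p_1\ne0$, $p_{-2}\ne0$. It is not a Gasymov potential, so the conjecture of
\cite{pap} is false.}

\subsection{Finite-band spectra and prescribed gaps}

Every potential in $\A$ with finitely many open gaps has $h=\infty$, so its
spectrum is that of an entire potential. Take for instance the Lam\'e potential
$2\wp(x+\omega')$ with real period $\pi$ and imaginary half-period $\omega'$. It
is real and even, and it has exactly one open gap. Every real potential with
exactly one open gap is a non-constant elliptic function \cite{hoch}, hence has
poles. By Theorem 2 the same two bands form the spectrum of an entire
PT-symmetric potential.

More generally, every square-summable sequence $g_n\ge0$, $n\ge1$, is the
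sequence of gap lengths of a real periodic potential of class $L^2$ \cite{gt}.
This potential is infinitely smooth if $g_n$ decays faster than every power
\cite{mo}. Together with Corollary 1 these two results give

\head{\bf Corollary 3.} {\it A sequence $g_n\ge0$ is the sequence of gap lengths
of an entire periodic potential with the discriminant of a real one if and only
if $g_n^{1/n}\to0$.}

\section{Conclusions and perspectives}

Within a complex isospectral set the decay of the gaps is the only obstacle to
holomorphic continuation. Theorem 2 makes this exact for every rate of decay,
and Corollary 1 identifies the discriminants of entire potentials among those of
the class $\A$.

The construction is not explicit, and we have proved no bound on the growth of
the limiting potential as $|\im x|\to\infty$. Thus Corollary 2 leaves open
whether a growth restriction restores the conjecture of \cite{pap}. In
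particular we do not decide whether a two-sided trigonometric polynomial can
have spectrum $[0,\infty)$. Absolute convergence of the Fourier series is used
in Lemma 3 and in the variational argument, and we make no claim for potentials
which are only square integrable.

\appendix
\section{Proofs}

\subsection{Proof of Lemma 1}

Let ${\bf W}$ be the matrix with rows $\Psi$ and $\Psi'$, and put
$$\Sigma={\bf W}S{\bf W}^{-1},\qquad
U=\begin{pmatrix}0&1\\q&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
The matrix $\Sigma$ is of class $C^1$. It is periodic because $MS=SM$. The first
equation in (\ref{row}) reads ${\bf W}'=(U-J\Sigma){\bf W}$. Hence
$W'/W=-\Sigma_{12}$ and $\Sigma'=[U-J\Sigma,\Sigma]$. In particular
\be
\Sigma_{12}'=\Sigma_{22}-\Sigma_{11}+\Sigma_{12}^2,\label{ric}
\ee
and $p=q+2\Sigma_{12}'$ is continuous and periodic.

If $H_qy=\lambda y$, the column $Y=(y,y')^t$ satisfies $Y'=(U-\lambda J)Y$. From
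the formula for $\Sigma'$ we get
$$(\lambda-\Sigma)(U-\lambda J)-\Sigma'=
\big(U+[\Sigma,J]-\lambda J\big)(\lambda-\Sigma).$$
So the components of $(f,g)^t=(\lambda-\Sigma)Y$ obey
$$f'=\Sigma_{12}f+g,\qquad
g'=(q-\lambda+\Sigma_{22}-\Sigma_{11})f-\Sigma_{12}g .$$
Eliminating $g$ and using (\ref{ric}) we find $f''=(p-\lambda)f$. If $\lambda$
is not an eigenvalue of $S$, the map $y\mapsto f$ is a bijection between the two
solution spaces, and it commutes with the shift by $\pi$. The discriminants
therefore agree for such $\lambda$, and by continuity for all $\lambda$.
\hfill$\square$

\subsection{Proof of Lemma 2}

1) For $m\in n+2\mathbb Z$, $m\ne\pm n$, we have $|m^2-n^2|\ge2(|m|+n)$, while
$$|2mK+K^2-E|\le|m|+n .$$
Thus right multiplication by $D_m$ is invertible, and its inverse has norm at
most $2/|m^2-n^2|\le1/(|m|+n)$. It follows that $\|G\|\le1/n$ and
$\|\partial G\|\le1$. For $n\ge2R$ Eq.~(\ref{ls}) is solved by a Neumann series,
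and $\|\Phi\|\le2\|\Phi^0\|=4$. This gives the two bounds on $\Phi-\Phi^0$. The
bound $2/|m^2-n^2|$ shows that the twice differentiated Fourier series of $\Phi$
converges absolutely. Finally,
$$P(q\Phi^0)=\Phi^0\begin{pmatrix}q_0&q_n\\ q_{-n}&q_0\end{pmatrix},\qquad
\|P(q(\Phi-\Phi^0))\|\le\frac{4R^2}n .$$

2) The matrix $B$ is holomorphic in $(K,E)$, and by 1) it differs from a matrix
independent of $(K,E)$ by at most $4R^2/n$. Cauchy's inequality gives
(\ref{lip}) on the smaller convex set.

3) If $K$ and $E$ commute, the equation $-\Psi''+q\Psi=\Psi S$ is equivalent to
$\Phi_mD_m+(q\Phi)_m=0$ for all $m$. For $m\ne\pm n$ this holds by (\ref{ls}).
Since $\Phi_n=(1,0)$ and $\Phi_{-n}=(0,1)$, the equations for $m=\pm n$ are the
two rows of (\ref{res}). The formula for $M$ follows from
$\Phi(x+\pi)=(-1)^n\Phi(x)$.

4) Label the rows and columns $1,2$ by $n,-n$. The Neumann series gives
\be
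B_{kl}(0,\mu)=q_{(k-l)/2}+\sum_{r\ge1}(-1)^r\sum_{m_1,\dots,m_r\ne\pm n}
\frac{q_{(k-m_1)/2}\,q_{(m_1-m_2)/2}\cdots q_{(m_r-l)/2}}
{\prod_{i=1}^r(m_i^2-n^2-\mu)}.\label{paths}
\ee
The substitution $m_i\to-m_{r+1-i}$ shows that the diagonal entries coincide. By
1) and 2), $\alpha$ is a contraction of the disc $|\mu-q_0|\le1$ for large $n$.
Its fixed point is the uniform limit of the iterates of $q_0$. These iterates
are holomorphic in $q$, and they are real when all $q_j$ are real.
\hfill$\square$

\medskip
The substitution $m_i\to-m_i$ in (\ref{paths}) shows also that the reflection
$q(x)\to q(-x)$, which maps $\A_{a,b}$ onto $\A_{b,a}$, interchanges $z_n$ and
$w_n$.

\subsection{Proof of Lemma 3}

1) Take $k=-n$, $l=n$ and $\mu=\mu_n$ in (\ref{paths}). Each factor in the
denominator has modulus at least $n>N$. The $r+1$ indices $j_0,\dots,j_r$ in the
numerator add up to $-n$, so $\omega_{-n}\le\omega_{j_0}\cdots\omega_{j_r}$.
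These indices determine $n$ and all $m_i$. Therefore
$$\sum_{n>N}|r_n(q)|\le\sum_{r\ge1}\frac{R^{r+1}}{N^r}\le\frac{2R^2}N .$$
Any finite sum $\sum\theta_nr_n(q)$ with $|\theta_n|=1$ is holomorphic in the
ball $\|q\|<R$ and obeys the same bound. By Cauchy's inequality it has Lipschitz
constant $2R^2/N$ on the ball of radius $R-1$. Choosing the phases $\theta_n$
gives the second inequality.

Before proving 2) and 3) we note that, for $|\mu|\le n/8$, the equation
$H_qy=(n^2+\mu)y$ has a non-zero solution with $y(x+\pi)=(-1)^ny(x)$ if and only
if
\be
F(\mu)\equiv(\mu-\alpha(\mu))^2-\beta^+(\mu)\beta^-(\mu)=0.\label{det}
\ee
Indeed, such a solution has an absolutely convergent Fourier series. By the
contraction argument of Lemma 2 with $a=b=0$, its harmonics $m\ne\pm n$ are
determined by the column $\xi$ of the two resonant ones. Thus $y=\Phi\xi$, and
the two remaining equations read $(B(0,\mu)-\mu)\xi=0$. Conversely, each
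non-zero $\xi$ in this kernel gives a solution. Put
$$\Omega=(\omega_n\omega_{-n})^{1/2}=e^{(a+b)n}\ge1 .$$

2) The numbers $\mu=\lambda_n^\pm-n^2$ satisfy (\ref{det}). By Lemma 2,
$|\mu-\alpha(\mu)|\ge|\mu-\mu_n|/2$ and $|\beta^+\beta^-|\le C\Omega^{-2}$.
Hence both numbers lie within $C/\Omega$ of $\mu_n$.

3) Choose $g$ with $g^2=z_nw_n/\Omega^2$. Then $0<|g|\le C$, and
$|z_n|,|w_n|\le\sqrt{60}\,\Omega|g|$. Let $\mu=\mu_n+u$ with $|u|\le2|g|$. By
(\ref{lip}),
$$\mu-\alpha(\mu)=u+O(|g|/n),$$
$$\omega_n\beta^+(\mu)=z_n+O(|g|/n),\qquad
\omega_{-n}\beta^-(\mu)=w_n+O(|g|/n).$$
Consequently $F(\mu)=u^2-g^2+O(|g|^2/n)$. On the circles $|u\mp g|=|g|/2$ we
have $|u^2-g^2|\ge3|g|^2/4$. By Rouch\'e's theorem $F$ has a zero inside each of
them. These zeros give two distinct zeros of $\Delta^2-4$ in the disc
$|\lambda-n^2|<n$, which must be $\lambda_n^\pm$. So $\gamma_n\ge|g|$.
\hfill$\square$

\subsection{Proof of Lemma 4}

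By reflection it suffices to prove the first assertion. Put
$$s=-t/2,\qquad\rho=|z_n+t|=|2s-z_n| .$$
By (\ref{adm}), $0<\rho\le C$, $|z_n|+|t|\le10\rho$ and $|w_n|\le\rho/20$.

\medskip\noindent{\it Step 1: the transformation functions.} We introduce four
unknown numbers $\mu,\nu_0,\nu,\eta$ and set
$$X=\begin{pmatrix}0&1/\omega_n\\ \eta/\omega_{-n}&0\end{pmatrix},\qquad
E=\mu+sX,\qquad K=\frac{\nu_0+\nu X}{2n}.$$
The matrices $E$ and $K$ commute. For $\eta=0$ the matrix $S=n^2+E$ is a Jordan
cell. We have $K^2=\kappa_0+\kappa_1X$ with
$$\kappa_0=\frac{\nu_0^2+\nu^2\eta/(\omega_n\omega_{-n})}{4n^2},\qquad
\kappa_1=\frac{\nu_0\nu}{2n^2}.$$
The four entries of (\ref{res}) are satisfied if
\be
\begin{aligned}
\mu&=\kappa_0+\tfrac12(B_{11}+B_{22}),&\qquad\nu_0&=\tfrac12(B_{22}-B_{11}),\\
\nu&=s-\kappa_1-\omega_nB_{12},&\qquad
\eta&=\frac{\omega_{-n}B_{21}}{\nu+s-\kappa_1},
\end{aligned}\label{fix}
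\ee
where $B=B(K,E)$. Consider the closed polydisc
$$|\mu-\mu_n|\le\frac\rho{10},\quad|\nu_0|\le\frac\rho{10},\quad
|\nu-s+z_n|\le\frac\rho{10},\quad|\eta|\le\frac1{10}.$$
On it $|K|=O(\rho/n)$, $|E-\mu_n|=O(\rho)$ and $\kappa_0,\kappa_1=O(\rho/n)$. So
(\ref{lip}) applies for large $n$ and gives $|B-B(0,\mu_n)|=O(\rho/n)$. The
first three right-hand sides in (\ref{fix}) are therefore $\mu_n$, $0$ and
$s-z_n$, each up to $O(\rho/n)$. In the fourth one the numerator has modulus at
most $\rho/20+O(\rho/n)$, and the denominator has modulus at least
$9\rho/10-O(\rho/n)$. For large $n$ the right-hand sides thus map the polydisc
continuously into itself. Brouwer's theorem gives a solution of (\ref{fix}). By
Lemma 2 the row $\Psi=\Phi e^{iKx}$ satisfies (\ref{row}).

\medskip\noindent{\it Step 2: the partner potential.} Write
$\Phi=(\varphi_1,\varphi_2)$, and let $\det(\cdot\,;\cdot)$ denote the
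determinant with the two given rows. Put
$$W_0=\det(\Phi;\Phi'+i\Phi K),\qquad
Q=\det(\Phi;\Phi X)=X_{12}\varphi_1^2-X_{21}\varphi_2^2 .$$
Both functions belong to $\A_{a,b}$. Since $X$ commutes with $K$,
$$W=e^{ix\tr K}\,W_0,\qquad W'=-\det(\Psi;\Psi S)=-s\,e^{ix\tr K}\,Q .$$
Hence $W'/W=-sQ/W_0$ and $W_0'=-sQ-i(\tr K)W_0$. The bounds on $\Phi-\Phi^0$ in
Lemma 2, together with $|K|=O(1/n)$, give in the norm of $\A_{a,b}$
$$W_0=-2in+O(1),\qquad W_0'=O(1),\qquad Q=O(1),$$
$$Q'=2in\big(e_n/\omega_n+\eta\,e_{-n}/\omega_{-n}\big)+O(1).$$
In particular $W_0$ is invertible in $\A_{a,b}$, so $W$ has no real zeros. By
Lemma 1 the potential (\ref{crum}) has the same discriminant as $q$. It belongs
to $\A_{a,b}$, and
$$p-q=2s\Big(\frac{Q'}{W_0}-\frac{QW_0'}{W_0^2}\Big)
=t\big(e_n/\omega_n+\eta\,e_{-n}/\omega_{-n}\big)+O(|t|/n).$$
Since $|\eta|\le1/10$, this proves (\ref{move}) for large $n$.

If all $q_j$ and $t$ are real, apply Brouwer's theorem on the real part of the
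polydisc. Then $K$, $E$ and all $\Phi_m$ are real. The Fourier coefficients of
$Q$ are real and those of $W_0$ are imaginary. So $p-q=2s(Q/W_0)'$ has real
coefficients. \hfill$\square$

\subsection{Proof of Theorem 1}

We use Ekeland's principle \cite{eke} in the following form. Let $\F\ge0$ be a
continuous function on a complete metric space with distance $d$, and let $q$ be
a point of this space. Then there is a point $p$ such that
\be
\F(p)+\tfrac14d(p,q)\le\F(q),\qquad
\F(\tilde p)\ge\F(p)-\tfrac14d(p,\tilde p)\quad\mbox{for all }\tilde p.
\label{ekeland}
\ee

We may assume $\varepsilon\le1/2$. Put $R=\|q\|+2$ and
$${\cal X}=\{p\in\Iso(q)\cap\A_{a,b}:\ \|p-q\|\le1\}.$$
In the PT-symmetric case keep only the PT-symmetric $p$. This is a complete
metric space. All its points have the same discriminant, so Lemmas 2--4 hold on
$\cal X$ with one common bound on $n$. Take $N\ge18R^2$ beyond this bound and
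define
$$\Lambda(p)=\big((\omega_np_n)_{n>N},\ (w_n(p))_{n>N}\big)\in\ell^1\oplus\ell^1,
\qquad\F(p)=\|\Lambda(p)\|_{\ell^1}.$$
By Lemma 3, $\F$ is continuous, and $\F(q)\to0$ as $N\to\infty$. Fix $N$ with
$\F(q)<\varepsilon/4$ and take $p$ as in (\ref{ekeland}). Then
$\|p-q\|<\varepsilon$ and $\F(p)<1/8$.

\medskip\noindent{\it Step 1: no step of Lemma 4 can shorten a coordinate of
$\Lambda(p)$.} Let $c\ne0$ be one of the coordinates $\omega_np_n$ or $w_n(p)$,
and let $t=-\theta c$ with $0<\theta\le1$. Suppose that the corresponding version
of (\ref{adm}) holds at $p$: the first version for $\omega_np_n$, the reflected
one for $w_n(p)$. Lemma 4 gives an isospectral $\tilde p$ with
$\|\tilde p-p\|\le9|t|/8$. Since $|t|<1/8$, we have $\tilde p\in\cal X$. In the
PT-symmetric case this uses the fact that $c$ is real.

By (\ref{move}) and part 1) of Lemma 3, the vector $\Lambda(\tilde p)$ is
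obtained from $\Lambda(p)$ by adding $t$ to the coordinate $c$, up to an error
of norm at most
$$\frac{|t|}8+\frac{2R^2}N\cdot\frac{9|t|}8\le\frac{|t|}4 .$$
As $|c+t|=|c|-|t|$, we get $\F(\tilde p)\le\F(p)-3|t|/4$. But (\ref{ekeland})
gives $\F(\tilde p)\ge\F(p)-9|t|/32$. This is a contradiction.

\medskip\noindent{\it Step 2: the bound on $p_n$.} Fix $n>N$ and write
$c=\omega_np_n$, $z=z_n(p)$, $w=w_n(p)$. We may assume $c\ne0$. Choose
$\theta\in\{1/2,1\}$ for which $\rho=|z-\theta c|$ is the larger. The identities
$$z=2(z-c/2)-(z-c),\qquad c/2=(z-c/2)-(z-c)$$
give $|z|\le3\rho$ and $|c|\le4\rho$. So $t=-\theta c$ satisfies the first
inequality in (\ref{adm}). By Step 1 the second one fails, {\it i.e.}
$\rho<20|w|$. Hence
$$w\ne0,\qquad|z|<60|w|,\qquad|c|<80|w| .$$
Next take $t=-w/2$ in the reflected version of (\ref{adm}). The first inequality
holds again, so the second one fails, and $|z|>|w|/40$. Part 3) of Lemma 3 now
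applies and gives
$$|w|^2<40|zw|\le40\,e^{2(a+b)n}\gamma_n^2 .$$
Therefore $|c|\le80\sqrt{40}\,e^{(a+b)n}\gamma_n\le600\,e^{(a+b)n}\gamma_n$.
Division by $\omega_n=e^{2an}$ gives (\ref{tail}). \hfill$\square$

\subsection{Proof of Theorem 2}

Statement 3) implies 2) because $\Iso(q)$ is not empty. A potential as in 2)
belongs to $\A_{a,b}$ for all $a<a_*$, $b<b_*$. By part 2) of Lemma 3,
$h(q)\ge a+b$ for all such $a,b$, which is 1).

Assume 1), and write $h=h(q)$. Since $h$ is the same throughout $\Iso(q)$, it is
enough to approximate $q$ itself. Let $0\le a<a_*$ and $0\le b<b_*$, and put
$$a'=a+\min\{1,(a_*-a)/3\},\qquad b'=b+\min\{1,(b_*-b)/3\}.$$
Then $a'<a_*$, $b'<b_*$, and
$$a+b+2(a'-a)<h .$$
Apply Theorem 1 to any potential in $\Iso(q)\cap\A_{a,b}$. The resulting $p$
satisfies
$$\sum_{n>N}e^{2a'n}|p_n|\le600\sum_{n>N}\gamma_ne^{(a+b+2(a'-a))n}<\infty .$$
So $\Iso(q)\cap\A_{a',b}$ is dense in $\Iso(q)\cap\A_{a,b}$ for the norm
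$\|\cdot\|_{a,b}$. By reflection, $\Iso(q)\cap\A_{a',b'}$ is dense in
$\Iso(q)\cap\A_{a',b}$ for the norm $\|\cdot\|_{a',b}$. This norm dominates
$\|\cdot\|_{a,b}$. Hence $\Iso(q)\cap\A_{a',b'}$ is dense in
$\Iso(q)\cap\A_{a,b}$.

Start from $a_0=b_0=0$ and define $a_{k+1}=a_k'$, $b_{k+1}=b_k'$. These
sequences increase to $a_*$ and $b_*$. Given $\varepsilon>0$, put $q^{(0)}=q$
and choose successively
$$q^{(k+1)}\in\Iso(q)\cap\A_{a_{k+1},b_{k+1}},\qquad
\|q^{(k+1)}-q^{(k)}\|_{a_k,b_k}<2^{-k-1}\varepsilon .$$
The norms increase with $k$, so for every $l$ the sequence $q^{(k)}$, $k\ge l$,
converges in $\A_{a_l,b_l}$. Its limit $p$ is holomorphic in $-a_*<\im x<b_*$
and satisfies $\|p-q\|_{0,0}<\varepsilon$. It belongs to $\Iso(q)$ because this
set is closed. If $q$ is PT-symmetric, all $q^{(k)}$ can be chosen PT-symmetric,
and then so is $p$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{borg} G.~Borg, Acta Math. {\bf 78} (1946) 1.
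\bibitem{gas} M.~G.~Gasymov, Funct. Anal. Appl. {\bf 14} (1980) 11.
\bibitem{gu} V.~Guillemin and A.~Uribe, Comm. Partial Differential Equations
{\bf 8} (1983) 1455.
\bibitem{shin} K.~C.~Shin, Math. Nachr. {\bf 261--262} (2003) 171.
\bibitem{pap} V.~G.~Papanicolaou, {\it Periodic Jacobi operators with complex
coefficients}, J. Spectr. Theory {\bf 11} (2021) 781.
\bibitem{mo} V.~A.~Marchenko and I.~V.~Ostrovskii, Math. USSR Sbornik {\bf 26}
(1975) 493.
\bibitem{tru} E.~Trubowitz, Comm. Pure Appl. Math. {\bf 30} (1977) 321.
\bibitem{km} T.~Kappeler and B.~Mityagin, SIAM J. Math. Anal. {\bf 33} (2001)
113.
\bibitem{dm} P.~Djakov and B.~Mityagin, Russian Math. Surveys {\bf 61} (2006)
663.
\bibitem{pos} J.~P\"oschel, {\it Hill's potentials in weighted Sobolev spaces
and their spectral gaps}, Math. Ann. {\bf 349} (2011) 433.
\bibitem{st} J.-J.~Sansuc and V.~Tkachenko, J. Differential Equations {\bf 125}
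(1996) 366.
\bibitem{tk} V.~Tkachenko, Integral Equations Operator Theory {\bf 41} (2001)
360.
\bibitem{anah} B.~Anahtarci, {\it Dirichlet deviations for Hill operators with
two exponential terms of equal modulus}, arXiv:2611.41296.
\bibitem{dme} P.~Djakov and B.~Mityagin, Adv. in Appl. Math. {\bf 31} (2003)
562.
\bibitem{acs} A.~A.~Andrianov, F.~Cannata and A.~V.~Sokolov, {\it Non-linear
Supersymmetry for non-Hermitian, non-diagonalizable Hamiltonians: I. General
properties}, Nucl. Phys. B {\bf 773} (2007) 107.
\bibitem{fit} A.~Finkel, E.~Isaacson and E.~Trubowitz, SIAM J. Math. Anal.
{\bf 18} (1987) 46.
\bibitem{gst} F.~Gesztesy, B.~Simon and G.~Teschl, J. Anal. Math. {\bf 70}
(1996) 267.
\bibitem{dg} P.~Deift and F.~Gesztesy, {\it Applications of a commutation
formula II}, arXiv:2609.27151.
\bibitem{eke} I.~Ekeland, J. Math. Anal. Appl. {\bf 47} (1974) 324.
\bibitem{rb} F.~S.~Rofe-Beketov, Soviet Math. Dokl. {\bf 4} (1963) 1563.
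\bibitem{hoch} H.~Hochstadt, Arch. Rational Mech. Anal. {\bf 19} (1965) 353.
\bibitem{gt} J.~Garnett and E.~Trubowitz, Comment. Math. Helv. {\bf 59} (1984)
258.
\end{thebibliography}
\end{document}
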